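# Bi-exactness and rigidity of graph-wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which graph-wreath products of countable groups are bi-exact, with no restriction on the graph, the action or the vertex groups. We deduce this from a relative theorem which, for bi-exact building blocks, gives the smallest possible family of subgroups. We then show that the II₁ factor of a graph-wreath product remembers the acting group, the graph and the action. This holds for exact groups acting freely on connected graphs of girth at least 5 without leaves, with exact icc vertex groups. These results strengthen Theorems A, B and C of Hoshino and answer the rigidity question raised in his paper.

## 1. Introduction

All groups and graphs are countable, and graphs are simple. Let a group $G$ act on a graph $\Gamma$ with vertex set $V$. Choose a nontrivial group for each orbit in $V$, and place a copy $H_v$ of it at each vertex $v$ of that orbit. The *graph product* $N$ is the free product of the $H_v$ modulo the relations $[H_v,H_w]=1$ for adjacent $v,w$. The group $G$ permutes the copies, and
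$$W=N\rtimes G$$
is the *graph-wreath product*. Graph products are the case $G=1$.

For $E\subset V$, let $H_E=\langle H_v:v\in E\rangle$, let $G_E$ be the pointwise stabilizer of $E$, and let $\operatorname{Lk}E$ be the set of vertices adjacent to every vertex of $E$. Put $\operatorname{St}v=\{v\}\cup\operatorname{Lk}v$ and
$$C_E=H_{\operatorname{Lk}E}\rtimes G_E .$$
The group $C_E$ commutes with $H_E$.

By convention, every family of subgroups contains the trivial subgroup. A subset of a group $\Lambda$ is *small* relative to a family $\mathcal F$ if it is covered by finitely many sets $aSb$ with $a,b\in\Lambda$ and $S\in\mathcal F$. The group $\Lambda$ is *bi-exact relative to* $\mathcal F$ if it is exact and there is a map $\mu:\Lambda\to\operatorname{Prob}(\Lambda)$ such that
$$\{z:\|\mu(azb)-a\mu(z)\|_1>\varepsilon\}$$
is small for all $a,b\in\Lambda$ and $\varepsilon>0$ [BO, §15.1]. It is *bi-exact* if one can take the trivial family.

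### Previous results

* Hoshino [Ho, Theorems A and B] proved that $W$ is bi-exact relative to $\{H_{\operatorname{St}v}\}$ for exact vertex groups, and relative to $\{H_{\operatorname{Lk}v}\}$ for bi-exact ones. He assumes either that $G=1$, or that $G$ is bi-exact and acts with finite stabilizers and finitely many orbits.
* Kunnawalkam Elayavalli and Yang [KY] extended the statement about links to graph products of von Neumann algebras. They also characterized biexactness for finite-dimensional vertex algebras of dimension greater than 2, over graphs with no infinite clique. For Coxeter groups, see [BGO].
* Oyakawa [Oy] proved that $W$ is bi-exact if $G$ is amenable, stabilizers are finite, the vertex groups have bounded finite order, and $\Gamma$ has bounded degree and girth at least 5.
* Hasegawa, Isono and Kanda [HIK] characterized bi-exactness for edgeless and for complete graphs, assuming finite stabilizers and finitely many orbits. For infinite complete graphs and finitely generated $G$, Wang [Wa, Corollary 1.3] treated arbitrary actions, building on work of Ozawa and Deprez.
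* Horbez and Ioana [HI] proved rigidity for graph products of II₁ factors over finite graphs of girth at least 5 and minimum degree at least 2.
* For graph-wreath products, Hoshino [Ho, Theorem C] recovered the number $|G\backslash V|$ from the factor $LW$. He recovered the quotient graph $G\backslash\Gamma$ when the vertex groups have property (T). He asked whether $G$ or $\Gamma$ can be recovered [Ho, Remark 5.6(2)].

### New results

We use the following condition, which appears in [Wa]:

$$G\curvearrowright\beta V\setminus V\ \text{ is topologically amenable.}\tag{$*$}$$

It holds whenever $G$ is exact and all vertex stabilizers are amenable (see §2.2).

**Theorem 1.** *A graph-wreath product $W$ is bi-exact if and only if the following four conditions hold.*

1. *$G$ and all $H_v$ are bi-exact.*
2. *Condition $(*)$ holds.*
3. *$C_E$ is finite for every finite $E\subset V$ with $H_E$ non-amenable.*
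4. *$H_E$ is finite for every finite $E\subset V$ with $G_E$ non-amenable.*

**Theorem 2.** *Assume $(*)$. Suppose that $G$ is bi-exact relative to $\mathcal S$ and that each $H_v$ is bi-exact relative to $\mathcal S_v$. Then $W$ is bi-exact relative to the family $\mathcal F$ consisting of the groups*

* *$C_E$, where $E$ is finite and $H_E$ is non-amenable;*
* *$S\times C_v$, where $H_v$ is non-amenable and $S\in\mathcal S_v$;*
* *$H_E\times(G_E\cap S)$, where $E$ is finite (possibly empty), $G_E$ is non-amenable and $S\in\mathcal S$.*

*If $\mathcal S$ and all $\mathcal S_v$ are trivial, this family is optimal: $W$ is bi-exact relative to a family $\mathcal F'$ if and only if every member of $\mathcal F$ is small relative to $\mathcal F'$.*

An exact group is bi-exact relative to itself, so Theorem 2 contains Hoshino's Theorems A and B. It also allows infinitely many orbits, infinite stabilizers, and acting groups that are merely exact.

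The conclusion is sharper even under his hypotheses. For example, let $G$ be bi-exact, let stabilizers be finite, and let $\Gamma$ have no 4-cycles. If all $H_v=\mathbb Z$, then $W$ is bi-exact relative to the cyclic groups $H_v$, rather than the links. If all $H_v$ are finite, then $W$ is bi-exact.

**Theorem 3.** *Let $W$ and $W'$ be the graph-wreath products of $(G\curvearrowright\Gamma,(H_v))$ and $(G'\curvearrowright\Gamma',(H'_w))$. Assume on both sides that:*

* *the graph is connected, has girth at least 5, and has minimum degree at least 2;*
* *the acting group is exact and acts freely on the vertices;*
* *the vertex groups are infinite, icc and exact.*

*If $LW$ and $LW'$ are stably isomorphic, then there are a group isomorphism $\delta:G\to G'$ and a graph isomorphism $\alpha:\Gamma\to\Gamma'$ such that*
$$\alpha(gv)=\delta(g)\alpha(v)\qquad(g\in G,\ v\in V).$$
*Moreover, $LH_v$ and $LH'_{\alpha(v)}$ are stably isomorphic for every $v$.*

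This answers Hoshino's question, under weaker hypotheses than those of his Theorem C. We need neither property (T), nor bi-exactness of $G$, nor local finiteness, nor finitely many orbits. For a fixed vertex group, the theorem is a complete classification: two such factors are stably isomorphic exactly when the actions are conjugate. Connectedness cannot be dropped, and freeness cannot be weakened to finite stabilizers (§5.4).

## 2. Preliminaries

### 2.1 Retractions

Let $\pi:W\to G$ be the quotient map. For $A\subset V$, let $\rho_A:N\to H_A$ be the retraction that kills $H_v$ for $v\notin A$. Extend it to a map on $W$ by $\rho_A(hg)=\rho_A(h)g$ for $h\in N$ and $g\in G$. Then $\rho_A\rho_B=\rho_{A\cap B}$, and
$$\rho_A(zz')=\rho_A(z)\,\rho_{\pi(z)^{-1}A}(z')\qquad(z,z'\in W).\tag{2.1}$$

**Lemma 2.1.** *Let $x\in N$ and $E,F\subset V$.*

*(a) $H_E\cap xH_Fx^{-1}$ is $N$-conjugate into $H_{E\cap F}$.*

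*(b) $C_E\cap xC_Fx^{-1}$ is $N$-conjugate into $C_{E\cup F}$.*

*Proof.* For (a), apply $\rho_E$. For (b), let $z=xhgx^{-1}\in C_E$ with $hg\in C_F$. Then $g\in G_{E\cup F}$, so $g$ preserves $A=\operatorname{Lk}E$. By (2.1),
$$z=\rho_A(z)=\rho_A(x)\,\rho_A(h)g\,\rho_A(x)^{-1},$$
and $\rho_A(h)\in H_{\operatorname{Lk}(E\cup F)}$. ∎

For every $v$ there is a splitting
$$N=H_{V\setminus v}*_{H_{\operatorname{Lk}v}}(H_v\times H_{\operatorname{Lk}v}).\tag{2.2}$$
Exactness is preserved by amalgamated free products, extensions and directed unions [BO, Chapter 5]. Hence $W$ is exact if $G$ and all $H_v$ are.

### 2.2 Amenable actions

An action of $\Lambda$ on a compact Hausdorff space $Z$ is *amenable* if, for every finite $F\subset\Lambda$ and $\varepsilon>0$, there is a continuous map $\zeta:Z\to\operatorname{Prob}(\Lambda)$ with
$$\|\zeta(a\omega)-a\zeta(\omega)\|_1\le\varepsilon\quad\text{for all }a\in F\text{ and all }\omega .\tag{2.3}$$
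Amenability pulls back along equivariant continuous maps, and it forces point stabilizers to be amenable. For a given action, the class of subgroups that act amenably is closed under subgroups, conjugation and directed unions. A group $\Lambda$ is exact if and only if it acts amenably on $\beta\Lambda$.

In particular, if $G$ is exact, there are maps $G\to\operatorname{Prob}(G)$ satisfying (2.3) whose values are all supported in one finite set. Suppose that the groups $G_v$ are amenable. Averaging these maps over the cosets $gG_v$ with invariant means gives such maps on $V$, and hence on $\beta V$. This proves the remark following $(*)$.

Let $Y\subset Z$ be an invariant Borel set and $K$ a countable $\Lambda$-set. Write $Y\rightsquigarrow K$ if, for all $F$ and $\varepsilon$, some Borel map $\zeta:Y\to\operatorname{Prob}(K)$ satisfies (2.3).

**Lemma 2.2** (Ozawa). *Suppose that $Z$ is covered by finitely many invariant Borel sets $Y_i$ with $Y_i\rightsquigarrow K_i$. If the stabilizer of each point of each $K_i$ acts amenably on $Z$, then $\Lambda$ acts amenably on $Z$.*

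*Proof.* Making the $Y_i$ disjoint gives $Z\rightsquigarrow K=\bigsqcup K_i$. By [Oz, Proposition 11], if $X$ and $X'$ are compact, $X\rightsquigarrow K$, and all point stabilizers of $K$ act amenably on $X'$, then $\Lambda$ acts amenably on $X\times X'$. Take $X=X'=Z$ and restrict to the diagonal. ∎

Constant maps given by Følner sets yield the following special case.

**(E)** If $\Lambda_0\lhd\Lambda$ acts amenably on $Z$ and $\Lambda/\Lambda_0$ is amenable, then $\Lambda$ acts amenably on $Z$.

For a family $\mathcal F$ of subgroups of $\Lambda$, let $\partial_{\mathcal F}\Lambda\subset\beta\Lambda$ be the compact set of ultrafilters that contain no small set. Let $X(\Lambda,\mathcal F)$ be the spectrum of the algebra of all $f\in\ell^\infty\Lambda$ such that $\{z:|f(zb)-f(z)|>\varepsilon\}$ is small for all $b\in\Lambda$ and $\varepsilon>0$. For exact $\Lambda$, the following are equivalent ([BO, Proposition 15.2.3]; see also [DP, §6]):

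* $\Lambda$ is bi-exact relative to $\mathcal F$;
* the left action of $\Lambda$ on $X(\Lambda,\mathcal F)$ is amenable;
* the left-right action of $\Lambda\times\Lambda$ on $\partial_{\mathcal F}\Lambda$ is amenable.

A property holds for *$\omega$-most* $z$ if the set of $z$ with that property belongs to the ultrafilter $\omega$.

## 3. The action of $N\times W$

Assume the hypotheses of Theorem 2, and put $Z=\partial_{\mathcal F}W$. When $H_v$ is amenable we take $\mathcal S_v$ to be trivial, which does not change $\mathcal F$. In this section we prove that $N\times W$ acts amenably on $Z$. The use of trees follows the treatment of amalgamated free products in [BO, §§5.2 and 15.3].

For $v\in V$, let $Z_v$ be the set of $\omega\in Z$ that contain no set $xC_vy$ with $x\in N$ and $y\in W$. It is closed and $(N\times W)$-invariant. Let $N\times W$ act on $K_v=N/H_{V\setminus v}$ through its first factor.

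**Lemma 3.1.** *$Z_v\rightsquigarrow K_v$ for the action of $N\times W$.*

*Proof.* Let $T$ be the Bass–Serre tree of (2.2). Its vertex set is $K_v\sqcup N/H_{\operatorname{St}v}$ and its edge set is $N/H_{\operatorname{Lk}v}$. Denote the base vertices by $o=H_{V\setminus v}$ and $o'=H_{\operatorname{St}v}$.

Let $\overline T$ be the compact space of vertices and ends, with the topology generated by half-trees [BO, §5.2]. Half-trees are clopen, and any two distinct points of $\overline T$ are separated by an edge. The map $\tau(hg)=ho$ extends to a continuous map $\tau:\beta W\to\overline T$. It is left $N$-equivariant and right $G$-invariant.

The neighbours of $o'$ are the distinct vertices $ko$ with $k\in H_v$. For $z\in W$, define $\kappa(z)\in H_v$ by requiring that $\kappa(z)o$ lie on the geodesic from $o'$ to $\tau(z)$. This extends to a continuous map
$$\kappa:\beta W\to X_v:=X(H_v,\mathcal S_v).$$
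It is right $G$-invariant, and $\kappa(\gamma\omega)=\rho_v(\gamma)\kappa(\omega)$ for $\gamma\in H_{\operatorname{St}v}$.

*Both $\tau$ and $\kappa$ are right $W$-invariant on $Z_v$.* It suffices to consider $1\neq b\in H_u$ with $u\in V$. For $z=hg$ we have $zb=h(gbg^{-1})g$, so $\tau(zb)=\tau(z)$ unless $gu=v$. We may therefore assume that $g_0u=v$ for some $g_0\in G$. Put $b'=g_0bg_0^{-1}\in H_v$.

If $gu=v$, then $g\in G_vg_0$ and $gbg^{-1}=b'$. The geodesic from $\tau(z)$ to $\tau(zb)$ then has midpoint $ho'$, and its two edges are $hH_{\operatorname{Lk}v}$ and $hb'H_{\operatorname{Lk}v}$. So a given edge $xH_{\operatorname{Lk}v}$ separates $\tau(z)$ from $\tau(zb)$ only if
$$z\in xC_vg_0\cup xC_vg_0b^{-1}.$$
This set belongs to no $\omega\in Z_v$. Hence $\tau(\omega b)=\tau(\omega)$ on $Z_v$.

Similarly, $\kappa(zb)\ne\kappa(z)$ only if $gu=v$ and $ho'=o'$. In that case $z\in\kappa(z)C_vg_0$ and $\kappa(zb)=\kappa(z)b'$. So for $f\in C(X_v)$ and $\varepsilon>0$,
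$$\{z:|f(\kappa(zb))-f(\kappa(z))|>\varepsilon\}\subset D\,C_v\,g_0$$
for some $D\subset H_v$ that is small relative to $\mathcal S_v$. The right side is covered by finitely many sets $k(S\times C_v)k'g_0$ with $k,k'\in H_v$ and $S\in\mathcal S_v$. No such set belongs to any $\omega\in Z_v$. For amenable $H_v$ this is the definition of $Z_v$, and otherwise $S\times C_v\in\mathcal F$. Hence $\kappa(\omega b)=\kappa(\omega)$ on $Z_v$.

Now split $Z_v$ into three invariant Borel sets according to the type of $\tau(\omega)$, and define $\zeta$ on each.

*If $\tau(\omega)\in K_v$,* take $\zeta(\omega)=\delta_{\tau(\omega)}$.

*If $\tau(\omega)$ is an end,* take the uniform measure on the first $n$ vertices in $K_v$ along the ray from $o$ to $\tau(\omega)$. The error in (2.3) for $(a,b)\in N\times W$ is at most $2d_T(o,ao)/n$.

*Suppose that $\tau(\omega)=c\in N/H_{\operatorname{St}v}$.* For each such $c$ choose $s_c\in N$ with $s_co'=c$ and $\rho_v(s_c)=1$. Given a continuous map $\eta:X_v\to\operatorname{Prob}(H_v)$, put $\xi=\kappa(s_c^{-1}\omega)$. Let $\zeta(\omega)$ be the image of $\eta(\xi)$ under $k\mapsto s_cko$.

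For $a\in N$, the element $\gamma=s_{ac}^{-1}as_c$ lies in $H_{\operatorname{St}v}$ and satisfies $\rho_v(\gamma)=\rho_v(a)$. So for $b\in W$ and $k\in H_v$,
$$\kappa(s_{ac}^{-1}a\omega b)=\rho_v(a)\xi,\qquad as_cko=s_{ac}\rho_v(a)ko .$$
It follows that
$$\|\zeta(a\omega b)-a\zeta(\omega)\|_1=\|\eta(\rho_v(a)\xi)-\rho_v(a)\eta(\xi)\|_1 .$$
Since $H_v\curvearrowright X_v$ is amenable, we can make this uniformly small for $a$ in any given finite set. ∎

**Proposition 3.2.** *The groups $N\times W$ and $W\times N$ act amenably on $Z$.*

*Proof.* We show by induction on $|E|$ that $H_E\times W$ acts amenably on $Z$ for every finite $E\subset V$. Since $W$ is exact, $1\times W$ acts amenably. If $H_E$ is amenable, (E) gives the claim.

Suppose that $H_E$ is non-amenable. Then $Z=\bigcup_{v\in E}Z_v$. Otherwise some $\omega\in Z$ would contain a set $\bigcap_{v\in E}x_vC_vy_v$ with $x_v\in N$. This set is a right coset of $\bigcap_{v\in E}x_vC_vx_v^{-1}$, which is conjugate into $C_E$ by Lemma 2.1(b). Since $C_E\in\mathcal F$, the set is small, a contradiction.

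For $v\in E$, Lemma 2.1(a) shows that the stabilizers of $H_E\times W$ on $K_v$ are conjugate into $H_{E\setminus v}\times W$. They act amenably by induction. Lemmas 3.1 and 2.2 complete the induction step.

Taking the directed union over $E$ gives the result for $N\times W$. Inversion preserves $Z$ and exchanges the left and right actions, which gives the result for $W\times N$. ∎

## 4. Proofs of Theorems 1 and 2

To pass from $N\times W$ to $W\times W$, we attach to each $z\in W$ a weight function on $V$. This follows Ozawa's method for wreath products [BO, §15.3], also used in [HIK, Ho, Wa]. The new point is the choice of weight: it measures the cost of deleting from $z$ all letters at a given vertex.

### 4.1 The weights

Assign positive integer weights to the generating set $(G\cup\bigcup_vH_v)\setminus\{1\}$, symmetrically and so that each value is taken finitely often. Let $|\cdot|$ be the resulting word length on $W$. Its balls are finite. By (2.1), $\rho_A$ deletes some letters of a word and keeps the others. Hence
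$$|\rho_A(z)|\le|z|,\qquad\text{and in particular}\qquad|\pi(z)|\le|z| .$$

On each coset $Ng$ define the metric
$$d(z,z')=\min\{|x|+|y|:x,y\in N,\ z'=xzy\}.$$
By (2.1), every $\rho_A$ is 1-Lipschitz for $d$. Write $\partial_v=\rho_{V\setminus v}$ and
$$m_z(v)=d(z,\partial_vz).$$
The function $m_z$ on $V$ has finite support.

**Lemma 4.1.** *Let $z,a,b\in W$ and $g=\pi(z)$.*

*(a) $d(z,\rho_Az)\le\sum_{v\notin A}m_z(v)$ for every $A\subset V$.*

*(b) $|m_{azb}(\pi(a)v)-m_z(v)|\le2|a|+2|b|$.*

*(c) $m_{z^{-1}}(g^{-1}v)=m_z(v)$.*

*(d) For every $R$, the size of $\{v:0<m_z(v)\le R\}$ is bounded independently of $z$.*

*Proof.* (a) Write $\rho_Az=\partial_{v_1}\cdots\partial_{v_n}z$ with distinct $v_i\notin A$. The Lipschitz property gives
$$d(\partial_{v_1}\cdots\partial_{v_{i-1}}z,\ \partial_{v_1}\cdots\partial_{v_i}z)\le m_z(v_i).$$
Now sum over $i$.

(b) Let $\partial_vz=xzy$ with $x,y\in N$. By (2.1), $\partial_{\pi(a)v}(azb)=a'(\partial_vz)b'$, where $a'=\partial_{\pi(a)v}a$ and $b'=\partial_{g^{-1}v}b$. Thus
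$$\partial_{\pi(a)v}(azb)=(a'xa^{-1})\,(azb)\,(b^{-1}yb').$$
The outer factors lie in $N$, and their lengths are at most $|x|+2|a|$ and $|y|+2|b|$. This gives one inequality. The other follows by using $a^{-1}$ and $b^{-1}$.

(c) By (2.1), $\partial_{g^{-1}v}(z^{-1})=(\partial_vz)^{-1}$. Inversion preserves $d$.

(d) Choose a finite $F\subset V$ such that $H_F$ contains all elements of $N$ of length at most $R$. Suppose that $\partial_vz=xzy$ with $x,y\in H_F$, and that $v\notin F\cup gF$. Applying $\partial_v$ gives $\partial_vz=x(\partial_vz)y$, so $\partial_vz=z$. The set in question is therefore contained in $F\cup gF$. ∎

Choose $t_v\in H_v\setminus\{1\}$ with $t_{gv}=gt_vg^{-1}$, and put $|v|=|t_v|$. The function $v\mapsto|v|$ is proper, and $\big||gv|-|v|\big|\le2|g|$. Define
$$f_z(v)=\min\{m_z(v),|v|\}.$$
By Lemma 4.1(d) there are constants $c(R)$ with $\#\{v:0<f_z(v)\le R\}\le c(R)$ for all $z$. Consequently
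$$\#\operatorname{supp}f_z\le c(R)+\|f_z\|_1/R\qquad(R>0).$$

Put $k=2|a|+2|b|$. By Lemma 4.1(b), the functions $f_{azb}$ and $\pi(a)f_z$ differ pointwise by at most $k$. So they differ at no more than $\#\operatorname{supp}f_z+c(k)$ points, and
$$\|f_{azb}-\pi(a)f_z\|_1\le k\big(c(k)+c(R)+\|f_z\|_1/R\big)\qquad(R>0).\tag{4.1}$$

### 4.2 Proof of Theorem 2

We cover $Z$ by four $(W\times W)$-invariant Borel sets and apply Lemma 2.2. Let $G_\ell=(W\times W)/(N\times W)$ and $G_r=(W\times W)/(W\times N)$. The point stabilizers of both sets act amenably on $Z$, by Proposition 3.2.

**The set $Y_1=\{\omega\in Z:\lim_\omega\|f_z\|_1=\infty\}$.** It is closed, and it is invariant by (4.1). For $\omega\in Y_1$ take the weak\* limit
$$\nu_\omega=\lim_{z\to\omega}f_z/\|f_z\|_1\in\operatorname{Prob}(\beta V).$$
It depends continuously on $\omega$. Since $f_z(v)\le|v|$, it is carried by $\beta V\setminus V$. Since $R$ is arbitrary in (4.1), we have $\nu_{a\omega b}=\pi(a)\nu_\omega$. Integrating against $\nu_\omega$ the maps $\beta V\setminus V\to\operatorname{Prob}(G)$ provided by $(*)$ gives $Y_1\rightsquigarrow G_\ell$.

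**The set $Y_2=Y_1^{-1}$.** By symmetry, $Y_2\rightsquigarrow G_r$.

**The set $Y_3=\{\omega\in Z:\pi(\omega)\in\partial_{\mathcal S}G\}$.** The continuous map $Y_3\to X(G,\mathcal S)$ induced by $\pi$ is left equivariant and right invariant. Since $G\curvearrowright X(G,\mathcal S)$ is amenable, $Y_3\rightsquigarrow G_\ell$.

**The set $Y_4=Z\setminus(Y_1\cup Y_2\cup Y_3)$.** For $\omega\in Y_4$ put
$$A=A(\omega)=\{v\in V:\lim_\omega m_z(v)=\infty\}.$$
This is a Borel function of $\omega$, and $A(a\omega b)=\pi(a)A(\omega)$ by Lemma 4.1(b). We claim that $A$ is finite and that $G_A$ is amenable.

Since $\omega\notin Y_1\cup Y_2$, there is $R$ such that $\|f_z\|_1\le R$ and $\|f_{z^{-1}}\|_1\le R$ for $\omega$-most $z$. For these $z$, the definition of $f_z$ and Lemma 4.1(c) give
$$\sum_{|v|>R}m_z(v)\le R,\qquad\text{and}\qquad|\pi(z)^{-1}v|\le R\ \text{ whenever }m_z(v)>R.\tag{4.2}$$

The first inequality shows that $A$ is finite. It also shows that $\sum_{v\notin A}m_z(v)$ is bounded along $\omega$, since only finitely many vertices have $|v|\le R$. By Lemma 4.1(a) and the finiteness of balls, there are fixed $x,y\in N$ such that
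$$z\in xH_A\,\pi(z)\,y\qquad\text{for }\omega\text{-most }z.$$

The second part of (4.2) shows that the restriction of $\pi(z)^{-1}$ to $A$ is the same for $\omega$-most $z$. So $\pi(z)$ lies in a fixed right coset of $G_A$. Since $\omega\notin Y_3$, it also lies in a fixed right coset of $sSs^{-1}$, for some $s\in G$ and $S\in\mathcal S$. Therefore $\omega$ contains a set
$$x\,\big(H_A\times(G_A\cap sSs^{-1})\big)\,g_1\,y$$
with $g_1\in G$. The middle group is conjugate to $H_{s^{-1}A}\times(G_{s^{-1}A}\cap S)$. If $G_A$ were non-amenable, this set would be small, which is impossible. This proves the claim.

Hence $Y_4\rightsquigarrow K$, where $K$ is the set of finite $A\subset V$ with $G_A$ amenable. The stabilizer of such an $A$ in $W\times W$ contains $N\times W$ as a normal subgroup. The quotient is the setwise stabilizer of $A$ in $G$, which is amenable. So the stabilizer acts amenably on $Z$, by (E).

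By Lemma 2.2, $W\times W$ acts amenably on $Z$. Thus $W$ is bi-exact relative to $\mathcal F$.

**Optimality.** If all members of $\mathcal F$ are small relative to $\mathcal F'$, then $W$ is bi-exact relative to $\mathcal F'$.

Conversely, suppose that $W$ is bi-exact relative to $\mathcal F'$, and that $\mathcal S$ and all $\mathcal S_v$ are trivial. Every nontrivial $C\in\mathcal F$ then commutes with a non-amenable subgroup $D$, of the form $H_E$ or $G_E$. If $C$ were not small relative to $\mathcal F'$, some $\omega\in\partial_{\mathcal F'}W$ would contain $C$. This $\omega$ would be fixed by the diagonal copy of $D$, contradicting amenability of the action. ∎

### 4.3 Proof of Theorem 1

Suppose that $W$ is bi-exact. Bi-exactness passes to subgroups, so (1) holds. As in [Wa], the injection $v\mapsto t_v$ induces a continuous map $\beta V\setminus V\to\beta W\setminus W$ that is equivariant for the diagonal copy of $G$. So (2) holds.

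Given (1) and (2), Theorem 2 says that $W$ is bi-exact if and only if (3) and (4) hold. ∎

## 5. Rigidity

Assume now the hypotheses of Theorem 3, and write $P_v=H_{\operatorname{St}v}$. As in [HI, Ho], we first locate the algebras of the groups $P_v$. We then show that the unitaries conjugating adjacent stars can be chosen to differ by an element of the algebra of $N'$. Connectedness then identifies the algebras of $N$ and $N'$.

### 5.1 Intersections of subgroups

Call a subgroup of $W$ *thin* if it is conjugate into a vertex group. For an edge $e\subset V$, put $\widehat H_e=H_e\rtimes\{g\in G:ge=e\}$. By freeness, it contains $H_e$ with index at most 2.

**Lemma 5.1.** *Let $z=xg$ with $x\in N$ and $g\in G$.*

*(a) $H_v\cap zH_vz^{-1}$ is trivial unless $z\in P_v$.*

*(b) $H_e\cap zH_ez^{-1}$ is thin unless $z\in\widehat H_e$.*

*(c) $P_v\cap zP_wz^{-1}$ is thin unless $gw\in\operatorname{St}v$ and $x\in P_vP_{gw}$. In the latter case, if $gw\neq v$, it is conjugate to the edge group $P_v\cap P_{gw}=H_{\{v,gw\}}$.*

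*(d) $G\cap zGz^{-1}$ is finite unless $z\in G$.*

*(e) No finite-index subgroup of $P_v$ is conjugate into an edge group.*

*Proof.* By Green's normal form theorem [Gr], two reduced words for the same element of $N$ differ by swaps of consecutive syllables at adjacent vertices. Write $\operatorname{supp}y$ for the set of vertices occurring in a reduced word for $y$.

We recall a standard consequence (compare [AM, §3]). If $y$ has minimal syllable length in $H_AyH_B$, then
$$H_A\cap yH_By^{-1}\subset H_{A\cap B\cap\operatorname{Lk}(\operatorname{supp}y)}.\tag{5.1}$$
Indeed, let $ay=yb$ with $a\in H_A$ and $b\in H_B$. By minimality, both concatenations are reduced, so they differ by swaps. If some syllable of $a$ landed in the right-hand copy of $y$, the leftmost such syllable could be moved to the front of $y$. This contradicts minimality. So the syllables of $a$ become those of $b$, and each crosses every syllable of $y$. This proves (5.1).

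Since $zH_Bz^{-1}=xH_{gB}x^{-1}$, we apply (5.1) to a shortest element $y$ of $H_AxH_{gB}$.

(a) A nontrivial intersection forces $gv=v$ and $\operatorname{supp}y\subset\operatorname{Lk}v$. Freeness gives $g=1$.

(b) A non-thin intersection forces $ge=e$ and $\operatorname{supp}y\subset\operatorname{Lk}e=\emptyset$.

(c) By the girth assumption, $|\operatorname{St}v\cap\operatorname{St}u|\le1$ for $u\notin\operatorname{St}v$. This handles the case $gw\notin\operatorname{St}v$. If $y\ne1$, then $\operatorname{supp}y$ contains some $u\notin\operatorname{St}v$, and the intersection is again thin. The last assertion holds because $\Gamma$ has no triangles.

(d) Applying $\pi$ shows that $G\cap xGx^{-1}$ centralizes $x$. If $x\ne1$, this group preserves the finite nonempty set $\operatorname{supp}x$, so it is finite.

(e) Since $|\operatorname{St}v|\ge3$, we can choose $u\in\operatorname{St}v\setminus ge$. Then $\rho_u$ kills $zH_ez^{-1}$ but maps $P_v$ onto the infinite group $H_u$. ∎

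By (a) and the icc assumption, the elements of $W$ with finite $H_v$-conjugacy class are exactly those of $H_{\operatorname{Lk}v}$. Hence
$$(LH_v)'\cap LW=LH_{\operatorname{Lk}v},\qquad(LH_e)'\cap LW=\mathbb C.\tag{5.2}$$
In particular, $LH_e$, $LP_v$ and $LN$ are irreducible subfactors of $LW$. Note also that $H_{\operatorname{Lk}v}$ is the free product of at least two infinite vertex groups, so it is icc and non-amenable.

### 5.2 Intertwining

For a group $\Delta$, put $\mathcal L\Delta=L\Delta\mathbin{\overline\otimes}B(\ell^2\mathbb N)$, with its usual trace and canonical unitaries $\lambda_z$. We identify $L\Delta$ with the corner given by $1\otimes e_{11}$. For $\Lambda\le\Delta$, let $E_\Lambda$ be the trace-preserving expectation onto $\mathcal L\Lambda$.

Let $p\in\mathcal L\Delta$ be a projection of finite trace, and let $Q\subset p\mathcal L\Delta p$ be a von Neumann subalgebra. We write $Q\prec\Lambda$ for Popa's relation $Q\prec L\Lambda$. It means that there are a projection $q\in\mathcal L\Lambda$ of finite trace, a normal homomorphism $\phi:Q\to q\mathcal L\Lambda q$, and a nonzero partial isometry $x\in p\mathcal L\Delta q$ with $ax=x\phi(a)$ for all $a\in Q$. It fails exactly when there are unitaries $u_n\in Q$ with $\|E_\Lambda(au_nb)\|_2\to0$ for all $a,b\in\mathcal L\Delta$ [Po, §2]. The relation is unchanged if $\Lambda$ is replaced by a conjugate or by a finite-index subgroup.

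We use four known facts. Relative commutants are taken in the corner given by the unit of the subalgebra.

* **(I1)** For $\Sigma,\Lambda\le\Delta$, we have $L\Sigma\prec\Lambda$ if and only if a finite-index subgroup of $\Sigma$ is conjugate into $\Lambda$ [CI, Lemma 2.2].
* **(I2)** If $Q_1\prec Q_2$, $Q_2\prec Q_3$, and $Q_2$ has trivial relative commutant, then $Q_1\prec Q_3$ [Va, Lemma 3.7].
* **(I3)** If $Q_1\prec Q_2$, then the relative commutant of $Q_2$ intertwines into that of $Q_1$ [Va, Lemma 3.5].
* **(I4)** Let $\Delta$ be icc and bi-exact relative to a countable family $\mathcal F$. If $Q$ is a II₁ factor with non-amenable relative commutant, then $Q\prec\Lambda$ for some $\Lambda\in\mathcal F$. This is [BO, Theorem 15.1.5], applied to a corner of $Q$ conjugated into $L\Delta$.

The next two lemmas are versions of standard arguments from [Po, IPP, Va].

**Lemma 5.2.** *Let $\Lambda,\Sigma\le\Delta$, let $p\in\mathcal L\Lambda$ have finite trace, and let $Q\subset p\mathcal L\Lambda p$. Let $\psi:Q\to\mathcal L\Sigma$ be a $*$-homomorphism, and let $x\in p\mathcal L\Delta$ satisfy $ax=x\psi(a)$ for all $a\in Q$. For a double coset $D=\Lambda z\Sigma$, let $x_D\in L^2(\mathcal L\Delta)$ be the part of the Fourier series of $x$ supported on $D$.*

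*Then $ax_D=x_D\psi(a)$ for all $a\in Q$. If $x_D\neq0$, then $Q\prec\Lambda\cap z\Sigma z^{-1}$ inside $\mathcal L\Lambda$.*

*Proof.* The projection onto the vectors supported on $D$ is $\mathcal L\Lambda$–$\mathcal L\Sigma$-bimodular. This gives the first claim.

Suppose that unitaries $u_n\in Q$ witness $Q\not\prec\Lambda\cap z\Sigma z^{-1}$ inside $\mathcal L\Lambda$. For $a,a_1\in\mathcal L\Lambda$ and square-integrable $b,b_1\in\mathcal L\Sigma$,
$$|\langle u_na\lambda_zb\,\psi(u_n)^*,\,a_1\lambda_zb_1\rangle|\le\|E_{\Lambda\cap z\Sigma z^{-1}}(a_1^*u_na)\|_2\,\|b\|_2\,\|b_1\|\to0 .$$
The vectors $a\lambda_zb$ span a dense subspace of the vectors supported on $D$. Therefore $\|x_D\|_2^2=\langle u_nx_D\psi(u_n)^*,x_D\rangle\to0$. ∎

**Lemma 5.3.** *Let $\Lambda\le\widetilde\Lambda\le\Delta$ and $Q\subset p\mathcal L\Delta p$. Suppose that $Q\prec\Lambda$, and that $Q\not\prec\Lambda\cap z\Lambda z^{-1}$ for every $z\notin\widetilde\Lambda$. Put $\widetilde Q=Q\vee(Q'\cap p\mathcal L\Delta p)$. Then there is a nonzero partial isometry $x$ with $xx^*\in\widetilde Q$ and $x^*\widetilde Qx\subset\mathcal L\widetilde\Lambda$.*

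*Proof.* Take $q,\phi,x$ witnessing $Q\prec\Lambda$. The element $E_\Lambda(x^*x)$ commutes with $\phi(Q)$, so we may assume that its support is $q$. Then $xy\ne0$ for every nonzero $y\in q\mathcal L\Lambda$. Composing intertwiners shows that $\phi(Q)\not\prec\Lambda\cap z\Lambda z^{-1}$ inside $\mathcal L\Lambda$ for $z\notin\widetilde\Lambda$. By Lemma 5.2,
$$\phi(Q)'\cap q\mathcal L\Delta q\subset\mathcal L\widetilde\Lambda .$$
Let $a\in Q$ and $b\in Q'\cap p\mathcal L\Delta p$. Then $x^*bx$ commutes with $\phi(Q)$, so $x^*abx=\phi(a)x^*bx\in\mathcal L\widetilde\Lambda$. Finally, $xx^*$ commutes with $Q$. ∎

### 5.3 Proof of Theorem 3

Use the stable isomorphism to identify $\mathcal M=\mathcal LW=\mathcal LW'$. Primes on groups refer to $W'$. Every step below also holds with the two sides exchanged.

**Step 1.** *For each $v$ there are $w\in V'$ and a unitary $u\in\mathcal M$ with $u^*\mathcal LP_vu\subset\mathcal LP'_w$.*

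Put $Q=LH_v$. By (5.2), its relative commutant is non-amenable and $\widetilde Q=LP_v$. Apply Theorem 2 with $\mathcal S=\{G'\}$ and $\mathcal S_w=\{H'_w\}$. It shows that $W'$ is bi-exact relative to $\{G'\}\cup\{P'_w:w\in V'\}$. By (I4), either $Q\prec G'$ or $Q\prec P'_w$ for some $w$.

Whenever Lemma 5.3 applies to $Q$, we can enlarge the resulting $x$ as follows. In the II$_\infty$ factor $\mathcal LP_v$, choose partial isometries $a_i$ with $a_i^*a_i=xx^*$ and $\sum_ia_ia_i^*=1$. In the properly infinite algebra $\mathcal L\widetilde\Lambda$, choose partial isometries $b_i$ with $b_i^*b_i=x^*x$ and orthogonal ranges. Then $u=\sum_ia_ixb_i^*$ satisfies
$$uu^*=1,\qquad u^*\mathcal LP_vu\subset\mathcal L\widetilde\Lambda.\tag{5.3}$$
If $\mathcal L\widetilde\Lambda$ is a factor, we can arrange that $\sum_ib_ib_i^*=1$, and then $u$ is unitary.

Suppose that $Q\prec G'$. Since $Q$ is diffuse, Lemma 5.1(d) gives (5.3) with $\widetilde\Lambda=G'$. Put $\theta(a)=u^*au$, so that $\theta(LW)$ is a corner of $\mathcal M$. By Lemmas 5.1(d) and 5.2, if a diffuse unital subalgebra of this corner lies in $\mathcal LG'$, then so does its normalizer in the corner. Moving along paths in $\Gamma$, we obtain $\theta(LH_{v_1})\subset\mathcal LG'$ for all $v_1\in V$. Hence $\theta(LN)\subset\mathcal LG'$, and then $\theta(LW)\subset\mathcal LG'$. So $\mathcal LG'$ contains a corner of $\mathcal M$, which gives $LW'\prec G'$. This contradicts (I1).

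Thus $Q\prec P'_w$ for some $w$. By Lemma 5.1(a)–(c), Lemma 5.3 applies in each of the following three exhaustive cases.

1. $Q$ intertwines into a vertex group $H'_w$. Take $(\Lambda,\widetilde\Lambda)=(H'_w,P'_w)$.
2. $Q$ intertwines into no vertex group, but into an edge group $H'_e$. Take $(\Lambda,\widetilde\Lambda)=(H'_e,\widehat H'_e)$.
3. $Q$ intertwines into no edge group. Take $\Lambda=\widetilde\Lambda=P'_w$.

In cases 1 and 3, Step 1 follows from (5.3). In case 2 we obtain $LP_v\prec H'_e$. So in every case $LP_v\prec P'_w$ for some $w$, and the symmetric statement holds too.

It remains to exclude case 2. Let $w\in e$, and choose $v_1$ with $LP'_w\prec P_{v_1}$. By (I2), $LP_v\prec P_{v_1}$. By (I1) and Lemma 5.1(c),(e), we have $v_1\in Gv$, so $LP'_w\prec P_v$. Applying (I2) again gives $LP'_w\prec H'_e$. This contradicts (I1) and Lemma 5.1(e).

**Step 2.** *The inclusion in Step 1 is an equality.*

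We first observe that, for a unitary $U\in\mathcal M$,
$$U^*\mathcal LP_vU\subset\mathcal LP_{v_1}\ \Longrightarrow\ U\in(\mathcal LP_v)\lambda_g\ \text{ for some }g\in G\text{ with }gv_1=v.\tag{5.4}$$
To see this, apply Lemma 5.2 to $LP_v\otimes e_{ii}$ and $(1\otimes e_{ii})U$ for each $i$. By (I1), $U$ is supported on elements $z$ for which $P_v\cap zP_{v_1}z^{-1}$ has finite index in $P_v$. By Lemma 5.1(c),(e) and freeness, these elements lie in a single coset $P_vg$ with $gv_1=v$. This proves (5.4). In particular, the inclusion in (5.4) is an equality.

Now use Step 1 in the other direction to choose $u'$ with $u'^*\mathcal LP'_wu'\subset\mathcal LP_{v_1}$. Then
$$(uu')^*\mathcal LP_v(uu')\subset u'^*\mathcal LP'_wu'\subset\mathcal LP_{v_1}.$$
By (5.4), both inclusions are equalities.

**Step 3.** *Suppose that $u^*\mathcal LP_vu=\mathcal LP'_w$ and that $v_1$ is adjacent to $v$. Then there are $w_1$ adjacent to $w$ and a unitary $y\in\mathcal LN'$ with*
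$$(uy)^*\mathcal LP_{v_1}(uy)=\mathcal LP'_{w_1}.\tag{5.5}$$
*Moreover, $u^*LH_{\{v,v_1\}}u\prec H'_{\{w,w_1\}}$ inside $\mathcal LP'_w$.*

By Step 2, (5.5) holds for some $w_1\in V'$ and some unitary $y\in\mathcal M$. Put
$$Q=u^*LH_{\{v,v_1\}}u,\qquad f_{ij}=u^*(1\otimes e_{ij})u,\qquad\psi(a)=y^*ay .$$
The algebra $Q$ and the matrix units $f_{ij}$ lie in $\mathcal LP'_w$. Their images under $\psi$ lie in $\mathcal LP'_{w_1}$.

Apply Lemma 5.2 to $x=f_{11}y$. For every double coset $D=P'_wzP'_{w_1}$, the vector $x_Dy^*\in L^2(f_{11}\mathcal Mf_{11})$ commutes with $Q$. By (5.2), it is a scalar multiple of $f_{11}$. Thus every $x_D$ is a multiple of $x$, and so $x$ is supported on a single double coset $D$. The same is then true of
$$y=\sum_if_{i1}\,x\,\psi(f_{1i}).$$

The image of $D$ in $G'$ is a single element $g$. Replacing $(y,w_1)$ by $(y\lambda_g^*,gw_1)$ preserves (5.5). So we may assume that $D\subset N'$, and hence $y\in\mathcal LN'$.

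By Lemma 5.2, $Q\prec P'_w\cap zP'_{w_1}z^{-1}$ inside $\mathcal LP'_w$ for every $z\in D$. This intersection is not thin. Otherwise (I3) and (5.2) would intertwine the diffuse algebra of a link into $\mathbb C$. By Lemma 5.1(c), $w_1\in\operatorname{St}w$ and $D=P'_wP'_{w_1}$.

If $w_1=w$, then $y\in\mathcal LP'_w$, so $\mathcal LP_v=\mathcal LP_{v_1}$, which is false. Therefore $w_1$ is adjacent to $w$. Taking $z=1$ gives the last assertion.

**Step 4.** *Construction of $\alpha$ and $\delta$.*

Compose the identification $\mathcal LW=\mathcal LW'$ with an inner automorphism so that $\mathcal LP_{v_0}=\mathcal LP'_{w_0}$ for some $v_0,w_0$. By Step 3 and connectedness, every $\mathcal LP_v$ is conjugate to some $\mathcal LP'_w$ by a unitary of $\mathcal LN'$. Hence $\mathcal LN\subset\mathcal LN'$. By symmetry,
$$\mathcal N:=\mathcal LN=\mathcal LN'.$$

By (5.4), the algebras of distinct stars of the same graph are not unitarily conjugate in $\mathcal N$. So there is a bijection $\alpha:V\to V'$, determined by the condition that $\mathcal LP_v$ and $\mathcal LP'_{\alpha(v)}$ are unitarily conjugate in $\mathcal N$. By Step 3, both $\alpha$ and $\alpha^{-1}$ preserve adjacency.

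We have $\mathcal M=\mathcal N\rtimes G=\mathcal N\rtimes G'$, and $\mathcal N$ has trivial relative commutant by (5.2). If a unitary $U=\sum_gn_g\lambda_g$ normalizes $\mathcal N$, then each $n_g\lambda_gU^*$ commutes with $\mathcal N$ and is scalar. So exactly one $n_g$ is nonzero. Thus both $G$ and $G'$ map isomorphically onto the normalizer of $\mathcal N$ modulo $\mathcal U(\mathcal N)$. This defines an isomorphism $\delta:G\to G'$ with
$$\lambda_g\in\mathcal U(\mathcal N)\,\lambda_{\delta(g)} .$$
Conjugating by $\lambda_g$ shows that $\mathcal LP_{gv}$ and $\mathcal LP'_{\delta(g)\alpha(v)}$ are unitarily conjugate in $\mathcal N$. Hence $\alpha(gv)=\delta(g)\alpha(v)$.

**Step 5.** *The vertex algebras.*

Fix $v$ and put $w=\alpha(v)$. After a unitary conjugation, $\mathcal P:=\mathcal LP_v=\mathcal LP'_w$. All intertwining in this step takes place inside $\mathcal P$.

By Step 3, $LH_v\prec\Lambda:=H'_{\{w,w_1\}}$ for some neighbour $w_1$ of $w$. Since $H'_{w_1}$ is a free factor of $H'_{\operatorname{Lk}w}$, we have $\Lambda\cap z\Lambda z^{-1}=H'_w$ for all $z\in P'_w\setminus\Lambda$. If $LH_v\not\prec H'_w$, Lemma 5.3 would conjugate a corner of $\mathcal P$ into $\mathcal L\Lambda$. This contradicts (I1), since $\Lambda$ has infinite index in $P'_w$. So $LH_v\prec LH'_w$, and by symmetry $LH'_w\prec LH_v$.

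Conjugate the unit of $LP_v$ into the factor $\mathcal LH'_{\operatorname{Lk}w}$. The II₁ factor $LP_v$ then has two decompositions
$$B\mathbin{\overline\otimes}B_1=C\mathbin{\overline\otimes}C_1,$$
with $B\cong LH_v$, $C\cong LH'_w$, $B\prec C$ and $C\prec B$.

Since $B\prec C$ and the relative commutant of $B$ is a factor, [OP, Proposition 12] gives a decomposition $C^t\mathbin{\overline\otimes}C_1^{1/t}$ with $B\subset C^t$, up to unitary conjugacy. By the splitting theorem [GK], $C^t=B\mathbin{\overline\otimes}D$ for a subfactor $D\subset B_1$. Since $C^t\prec B$, also $D\prec B$. A diffuse subalgebra of $B_1$ does not intertwine into $B$, so $D$ is a matrix algebra. Hence $B$ and $C$ are stably isomorphic. ∎

### 5.4 Freeness and connectedness are needed

Let all vertex groups be copies of one infinite icc exact group $H$.

**Finite stabilizers do not suffice.** Let $K$ be a group of order 4, and let $G=K*K$ act on its Bass–Serre tree, which is 4-regular. Then $W$ is the graph product over a path with vertex groups $K,H,H,K$. So $LW$ is the corresponding graph product of tracial von Neumann algebras [CF]. For both $K=\mathbb Z/4$ and $K=(\mathbb Z/2)^2$, the algebra $LK$ is $\mathbb C^4$ with the uniform trace. The two factors $LW$ are therefore isomorphic, although the two groups $G$ are not.

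**Connectedness cannot be dropped.** Let $\Gamma$ be a disjoint union of pentagons, permuted simply transitively by $G$. Then $W=N_0*G$, where $N_0$ is the graph product over one pentagon. The groups $G=\mathbb Z$ and $G=\mathbb Z^2$ give isomorphic factors.

## References

* [AM] Y. Antolín and A. Minasyan, *Tits alternatives for graph products*, J. Reine Angew. Math. 704 (2015).
* [BGO] M. Blufstein, K. Goldman and K. Oyakawa, *Strong solidity classification of Coxeter groups*, arXiv:2511.20559.
* [BO] N. P. Brown and N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Grad. Stud. Math. 88, AMS, 2008.
* [CF] M. Caspers and P. Fima, *Graph products of operator algebras*, J. Noncommut. Geom. 11 (2017).
* [CI] I. Chifan and A. Ioana, *Amalgamated free product rigidity for group von Neumann algebras*, Adv. Math. 329 (2018).
* [DP] C. Ding and J. Peterson, *Biexact von Neumann algebras*, arXiv:2309.10161.
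* [GK] L. Ge and R. Kadison, *On tensor products of von Neumann algebras*, Invent. Math. 123 (1996).
* [Gr] E. R. Green, *Graph products of groups*, PhD thesis, University of Leeds, 1990.
* [HI] C. Horbez and A. Ioana, *Rigidity for graph product von Neumann algebras*, arXiv:2508.03662.
* [HIK] K. Hasegawa, Y. Isono and T. Kanda, *Note on bi-exactness for creation operators on Fock spaces*, arXiv:2101.10592.
* [Ho] T. Hoshino, *Relative bi-exactness and structural results for graph-wreath product von Neumann algebras*, arXiv:2601.18185.
* [IPP] A. Ioana, J. Peterson and S. Popa, *Amalgamated free products of weakly rigid factors and calculation of their symmetry groups*, Acta Math. 200 (2008).
* [KY] S. Kunnawalkam Elayavalli and Z. Yang, *Relative biexactness and mixing in von Neumann algebras*, arXiv:2606.11571.
* [OP] N. Ozawa and S. Popa, *Some prime factorization results for type II₁ factors*, Invent. Math. 156 (2004).
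* [Oy] K. Oyakawa, *Infinite graph product of groups II: Analytic properties*, arXiv:2412.18313.
* [Oz] N. Ozawa, *Boundary amenability of relatively hyperbolic groups*, Topology Appl. 153 (2006).
* [Po] S. Popa, *Strong rigidity of II₁ factors arising from malleable actions of w-rigid groups, I*, Invent. Math. 165 (2006).
* [Va] S. Vaes, *Explicit computations of all finite index bimodules for a family of II₁ factors*, Ann. Sci. Éc. Norm. Supér. 41 (2008).
* [Wa] Y. Wang, *Solid group von Neumann algebras beyond biexactness*, arXiv:2612.15272.
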